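\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cop}{{\rm cop}}

\title{Lifted quantum dimensions for semisimple Hopf algebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum dimension of a module over a semisimple Hopf algebra in odd characteristic is a sum of roots of unity, so it can be lifted to a complex number. We show that this number is always real. As an application, we show that the fourth power of the antipode is the identity as soon as it is the identity on the coradical. It is also the identity if all simple comodules have dimension at most two. These are partial results toward the weak form of Kaplansky's fifth conjecture, which we do not settle.
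\end{abstract}

\section{Introduction}

Let $H$ be a semisimple Hopf algebra over a field $k$, with antipode $S$. Kaplansky's fifth conjecture \cite{Kap} asserts that $S^2=\id$. Larson and Radford \cite{LR1,LR2} proved it in characteristic zero. In characteristic $p>0$, Etingof and Gelaki \cite{EG} proved it when $H$ is also cosemisimple. Improving a bound of Sommerh\"auser \cite{So}, they also proved it when $p>d^{\varphi(d)/2}$, where $d=\dim(H)>2$ and $\varphi$ is Euler's function.

Let $a\in H$ be the distinguished grouplike element. It implements $S^4$ by conjugation, and $a=1$ if and only if $H^*$ is unimodular. The assertion that $a=1$ for every semisimple $H$ is the {\em weak form of Kaplansky's conjecture} considered by Aljadeff, Etingof, Gelaki and Nikshych \cite[Section~3]{AEGN}. We prove neither conjecture in full. We prove one constraint on $S^2$ which holds in every odd characteristic and every dimension, and we derive several cases of the weak form.

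Suppose that $k$ is algebraically closed of characteristic $p>2$. By a {\em pivot} on a finite-dimensional $H$-module $V$ we mean a linear automorphism $Q$ of $V$ such that
\[
Q\,x\,Q^{-1}=S^2(x)\quad(x\in H),\qquad Q^2=a
\]
as operators on $V$. A simple module has a pivot, unique up to sign, and its trace is the quantum dimension. The order of $Q$ is prime to $p$. Lifting its eigenvalues to complex roots of unity and adding them, we obtain the {\em Brauer trace} $\Br(Q)\in\mathbb{C}$. For simple $V$, Kaplansky's conjecture predicts $\Br(Q)=\pm\dim(V)$. Our first result is the following.

\begin{theorem}\label{thm:real}
Let $H$ be a semisimple Hopf algebra over $k$. For every pivot $Q$ on a finite-dimensional $H$-module, the number $\Br(Q)$ is real.
\end{theorem}

The reduction of this statement modulo $p$ is the equation $\Tr(Q)=\Tr(Q^{-1})$, which is the known sphericity property \cite{ENO}. Theorem~\ref{thm:real} says that this equation holds in characteristic zero. We do not assume that $H$ lifts to characteristic zero, nor that $\dim(H)$ is prime to $p$.

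The method also shows that $a$ is controlled by the coradical.

\begin{theorem}\label{thm:coradical}
Let $H$ be a semisimple Hopf algebra over $k$. There exists a simple subcoalgebra $C\subset H$ with the following properties.

{\rm (a)} If $L\subset H$ is a Hopf subalgebra containing $C$ and $a$, then the distinguished grouplike element of $L$ is $a$.

{\rm (b)} If $S^4$ is the identity on $C$, then $a=1$, and hence $S^4=\id$ on $H$.
\end{theorem}

\begin{theorem}\label{thm:small}
Let $H$ be a semisimple Hopf algebra over $k$, and let $m$ be the largest dimension of a simple $H$-comodule. Then $H^*$ is unimodular and $S^4=\id$ in each of the following cases.

{\rm (a)} $m\le 2$.

{\rm (b)} $p^r>m^{\varphi(N)}$, where $N$ is twice the order of $a$ and $r$ is the order of $p$ modulo $N$.
\end{theorem}

Lifting the eigenvalues of $S^2$ to characteristic zero goes back to \cite{So} and \cite[Section~4]{EG}. Brauer traces also appear in the recent classification of Hopf algebras of prime dimension \cite{prime}; we use no result of that paper. Our additional step is to produce a comodule which is stable under the Nakayama automorphism of $H^*$ and has nonzero twisted trace. This comodule makes two operators of finite order similar. Similarity, unlike an equation between traces, survives the passage to characteristic zero.

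Section~\ref{sec:prelim} collects facts on Brauer traces and integrals. In Section~\ref{sec:twisted} we prove a lemma on twisted traces of arbitrary algebras and construct the comodule just mentioned. The three theorems are proved in Section~\ref{sec:application}. Section~\ref{sec:examples} gives further consequences and describes what is missing for the general case.

From now on, $k$ is algebraically closed of characteristic $p>2$. All algebras, modules and comodules are finite-dimensional over $k$. We write $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$ for the comultiplication, $\Delta^{\cop}$ for its opposite and $\varepsilon$ for the counit. For the general theory we refer to \cite{Mo}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer traces}

Fix a maximal ideal $\mathfrak{p}$ over $p$ in the ring $\mathcal{O}\subset\mathbb{C}$ of all algebraic integers, and an embedding of $\mathcal{O}/\mathfrak{p}$ into $k$. Reduction modulo $\mathfrak{p}$ identifies the complex roots of unity of order prime to $p$ with the roots of unity in $k$.

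Let $T$ be a linear automorphism with $T^N=\id$, where $p\nmid N$. We denote by $\Br(T)$ the sum of the lifts of its eigenvalues, counted with multiplicity. It lies in $\mathbb{Z}[\zeta_N]$, where $\zeta_N$ is a primitive $N$-th root of unity. The following properties are immediate from the definition.

\begin{lemma}\label{lem:brauer}
Let $T$ and $T'$ be linear automorphisms of finite order prime to $p$.

{\rm (a)} If $T$ and $T'$ are similar, then $\Br(T)=\Br(T')$.

{\rm (b)} $\Br(T\otimes T')=\Br(T)\Br(T')$ and $\Br(T^{-1})=\overline{\Br(T)}$.

{\rm (c)} $\Br(T)$ reduces to $\Tr(T)$ modulo $\mathfrak{p}$. In particular, $\Tr(T)\ne0$ implies $\Br(T)\neq0$.
\end{lemma}

\subsection{Integrals}

Let $H$ be a semisimple Hopf algebra, and let $\Lambda\in H$ be the two-sided integral with $\varepsilon(\Lambda)=1$. Radford's formulas \cite{Ra1}, \cite[Theorem~3]{Ra2} take the following form, since $H$ is unimodular.

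\begin{proposition}\label{prop:radford}
The distinguished grouplike element $a\in H$ satisfies
\begin{gather}
S^4(x)=a\,x\,a^{-1}\quad(x\in H),\label{eq:S4}\\
\sum\Lambda_{(2)}\otimes\Lambda_{(1)}=\sum\Lambda_{(1)}\otimes S^2(\Lambda_{(2)})\,a.\label{eq:flip}
\end{gather}
\end{proposition}

We use two more standard facts \cite[Chapters~2 and~3]{Mo}. The map $H^*\to H$ given by $f\mapsto\sum f(\Lambda_{(1)})\Lambda_{(2)}$ is bijective. Every Hopf subalgebra of $H$ is semisimple. Applying the second fact to the group algebra generated by $a$, we see that the order $n$ of $a$ is prime to $p$. Set $N=2n$, which is also prime to $p$.

Define a coalgebra automorphism $\tau$ of $H$ by
\[
\tau(x)=S^2(x)\,a.
\]
By \eqref{eq:S4} we have $\tau^2(x)=axa$, and hence $\tau^N=\id$. We also have $\tau^{-1}(y)=S^{-2}(y)a^{-1}$ and $aS^{-2}(y)a^{-1}=S^2(y)$. Therefore
\begin{equation}\label{eq:product}
\tau(x)\,\tau^{-1}(y)=S^2(xy)\qquad(x,y\in H).
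\end{equation}

\subsection{Pivots}

A pivot $Q$ on an $H$-module $V$ satisfies $Q^N=\id$, and
\begin{equation}\label{eq:QxQ}
\tau(x)=Q\,x\,Q\qquad(x\in H)
\end{equation}
as operators on $V$.

\begin{lemma}\label{lem:pivot}
Every simple $H$-module $V$ has a pivot $Q$, unique up to sign, and $\Tr(Q)\ne0$.
\end{lemma}

\begin{proof}
In a semisimple tensor category, a simple object $V$ is isomorphic to $V^{**}$, and every isomorphism $V\to V^{**}$ has nonzero trace \cite[Section~4.8]{EGNO}. Thus there is $Q\in\GL(V)$ with $QxQ^{-1}=S^2(x)$ and $\Tr(Q)\neq0$. It is unique up to a scalar by Schur's lemma. By \eqref{eq:S4}, the operator $a^{-1}Q^2$ commutes with the action of $H$, so it is a nonzero scalar. Exactly two multiples of $Q$ make this scalar equal to $1$.
\end{proof}

\section{Twisted traces and stable comodules}\label{sec:twisted}

\subsection{Twisted traces on an algebra}

The following lemma does not involve Hopf algebras.

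\begin{lemma}\label{lem:twisted}
Let $A$ be an algebra and $\sigma$ an automorphism of $A$ with $\sigma^N=\id$, where $p\nmid N$. Suppose that a linear map $h:A\to k$ satisfies
\[
h(uv)=h(v\,\sigma(u))\quad(u,v\in A),\qquad h(1)\ne0.
\]
Then there exist an irreducible representation $\rho:A\to\End(W)$ and $\phi\in\GL(W)$ such that
\[
\rho(\sigma(u))=\phi\,\rho(u)\,\phi^{-1}\quad(u\in A),\qquad \phi^N=\id,\qquad \Tr(\phi)\neq0.
\]
\end{lemma}

\begin{proof}
Let $B=\bigoplus_{i\in\mathbb{Z}/N}As^i$ be the skew group algebra, with $s^N=1$ and $sus^{-1}=\sigma(u)$. Define $t:B\to k$ by
\[
t\Big(\sum_i u_is^i\Big)=h(u_1).
\]
Taking $v=1$ in the hypothesis gives $h\circ\sigma=h$. Hence
\[
t(us^i\cdot vs^{1-i})=h(u\,\sigma^i(v))=h(\sigma^i(v)\,\sigma(u))=h(v\,\sigma^{1-i}(u))=t(vs^{1-i}\cdot us^i).
\]
Products of other degrees are killed by $t$ in either order. Thus $t(bb')=t(b'b)$ for all $b,b'\in B$.

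It follows that $t$ takes the same value on conjugate idempotents. For a simple $B$-module $M$, let $t_M$ be the value of $t$ on a primitive idempotent belonging to $M$. If an idempotent $e\in B$ is written as a sum of orthogonal primitive idempotents, exactly $\dim(eM)$ of the summands belong to $M$. Therefore
\[
t(e)=\sum_M t_M\dim(eM)=\sum_M t_M\Tr_M(e),
\]
where $M$ runs over the isomorphism classes of simple $B$-modules. Since $p\nmid N$, the element $s$ is a linear combination of idempotents. We obtain
\[
0\ne h(1)=t(s)=\sum_M t_M\Tr_M(s).
\]
So there is a simple $B$-module $M$ with $\Tr_M(s)\ne0$.

It remains to show that $M$ is simple over $A$. Its socle as an $A$-module is stable under $s$, so $M$ is semisimple over $A$. The element $s$ permutes the isotypic components transitively. Since its trace is nonzero, there is only one component. Write $M=W\otimes U$, where $W$ is a simple $A$-module and $A$ acts on the first factor. The twist of $W$ by $\sigma$ is isomorphic to $W$, and Schur's lemma shows that $s$ acts as $\phi_1\otimes\phi_2$ for some $\phi_1\in\GL(W)$ and $\phi_2\in\GL(U)$. An eigenvector of $\phi_2$ gives a $B$-submodule of $M$, so $\dim(U)=1$. We may therefore take $W=M$ and let $\phi$ be the action of $s$.
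\end{proof}

\subsection{Stable comodules}

We return to a semisimple Hopf algebra $H$. A right $H$-comodule $W$ is the same as a representation $\rho:H^*\to\End(W)$. It is described by the element $w\in\End(W)\otimes H$ such that
\[
\rho(f)=(\id\otimes f)(w)\qquad(f\in H^*).
\]
In a basis of $W$, the entries of $w$ satisfy $\Delta(w_{ij})=\sum_l w_{il}\otimes w_{lj}$ and $\varepsilon(w_{ij})=\delta_{ij}$. In particular, $w$ is invertible with inverse $(\id\otimes S)(w)$. The entries span a subcoalgebra $C_W\subset H$, which is simple if $W$ is simple.

\begin{definition}
A {\em stable comodule} is a pair $(W,\phi)$ of a right $H$-comodule $W$ and $\phi\in\GL(W)$ such that $\phi^N=\id$ and
\begin{equation}\label{eq:stable}
(\id\otimes\tau)(w)=(\phi\otimes1)\,w\,(\phi^{-1}\otimes1).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:existence}
There exists a stable comodule $(W,\phi)$ such that $W$ is simple and $\Tr(\phi)\neq0$.
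\end{proposition}

\begin{proof}
Let $A=H^*$, and define $\sigma(f)=f\circ\tau$ and $h(f)=f(\Lambda)$. Then $\sigma$ is an algebra automorphism with $\sigma^N=\id$, and $h(1)=\varepsilon(\Lambda)=1$. Evaluating $v\otimes u$ on \eqref{eq:flip} gives $h(uv)=h(v\,\sigma(u))$. Thus Lemma~\ref{lem:twisted} applies. The resulting equation $\rho(\sigma(f))=\phi\rho(f)\phi^{-1}$ for all $f\in H^*$ is \eqref{eq:stable}.
\end{proof}

\section{Application to the antipode}\label{sec:application}

\subsection{Reality of lifted dimensions}

We prove a statement which is slightly more general than Theorem~\ref{thm:real}, because we need it for Hopf subalgebras. In the next lemma, $a$ is the distinguished grouplike element of $H$, not that of $L$.

\begin{lemma}\label{lem:similar}
Let $(W,\phi)$ be a stable $H$-comodule with $\Tr(\phi)\neq0$, and let $L\subset H$ be a Hopf subalgebra containing $C_W$ and $a$. Let $V$ be an $L$-module, and let $Q\in\GL(V)$ satisfy
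\[
QxQ^{-1}=S^2(x)\quad(x\in L),\qquad Q^2=a.
\]
Then $\Br(Q)$ is real.
\end{lemma}

\begin{proof}
The element $w$ and its inverse belong to $\End(W)\otimes L$, so $w$ acts on $W\otimes V$ as an invertible operator. As in \eqref{eq:QxQ}, we have $Q^N=\id$ and $\tau(x)=QxQ$ on $V$ for $x\in L$. Hence \eqref{eq:stable} reads
\[
(1\otimes Q)\,w\,(1\otimes Q)=(\phi\otimes1)\,w\,(\phi^{-1}\otimes1).
\]
Multiplying by $\phi^{-1}\otimes1$ on the left and by $1\otimes Q^{-1}$ on the right, we get
\[
(\phi^{-1}\otimes Q)\,w=w\,(\phi^{-1}\otimes Q^{-1}).
\]
Thus $\phi^{-1}\otimes Q$ and $\phi^{-1}\otimes Q^{-1}$ are similar. By Lemma~\ref{lem:brauer} (a) and (b),
\[
\overline{\Br(\phi)}\cdot\Br(Q)=\overline{\Br(\phi)}\cdot\overline{\Br(Q)}.
\]
By Lemma~\ref{lem:brauer} (c), the complex number $\Br(\phi)$ is nonzero. We can therefore cancel its conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
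Apply Lemma~\ref{lem:similar} with $L=H$ and with the comodule of Proposition~\ref{prop:existence}.
\end{proof}

\begin{remark}
The last cancellation has to be made in $\mathbb{C}$. The cancelled factor reduces to $\Tr(\phi^{-1})$, and Lemma~\ref{lem:reverse} below shows that this is zero in $k$ whenever $a\ne1$.
\end{remark}

\subsection{Reduction to the coradical}

\begin{proof}[Proof of Theorem~\ref{thm:coradical}]
Take $(W,\phi)$ as in Proposition~\ref{prop:existence} and set $C=C_W$.

(a) The Hopf algebra $L$ is semisimple. Let $a_L$ be its distinguished grouplike element. Both $a$ and $a_L$ implement $S^4$ on $L$, so $z=a\,a_L^{-1}$ is a central grouplike element of $L$. Its order is prime to $p$.

Let $V$ be a simple $L$-module and $Q_L$ a pivot on $V$ with respect to $L$. The element $z$ acts on $V$ as a scalar $\xi^2$, where $\xi\in k$ is a root of unity. Set $Q=\xi Q_L$. Then $Q$ implements $S^2$ on $V$, and $Q^2=z\,a_L=a$ on $V$.

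By Lemma~\ref{lem:similar}, the number $\Br(Q)$ is real. By Theorem~\ref{thm:real} and Lemma~\ref{lem:pivot}, both applied to $L$, the number $\Br(Q_L)$ is real and nonzero. Their ratio is the lift of $\xi$, so $\xi=\pm1$. Thus $z$ acts trivially on every simple $L$-module. Since $L$ is semisimple, $z=1$.

(b) Let $L$ be the Hopf subalgebra generated by $C$ and $a$. The Hopf algebra automorphism $S^4$ fixes these generators, so it is the identity on $L$. By \eqref{eq:S4}, the element $a$ is central in $L$.

Let $V$ be a simple $L$-module. Then $a$ acts on $V$ as a scalar $\xi^2$, where $\xi$ is a root of unity. By (a), a pivot $Q$ on $V$ with respect to $L$ satisfies $Q^2=\xi^2$. Hence the eigenvalues of $Q$ are $\pm\xi$, and $\Br(Q)$ is an integer multiple of the lift of $\xi$. It is real and nonzero by Theorem~\ref{thm:real} and Lemma~\ref{lem:pivot}. So $\xi=\pm1$, and we conclude as before that $a=1$.
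\end{proof}

\subsection{Comodules of small dimension}

Proposition~\ref{prop:existence} concerns the trace of $\phi$. The trace of $\phi^{-1}$ detects unimodularity.

\begin{lemma}\label{lem:reverse}
We have $a=1$ if and only if there is a stable comodule $(W,\phi)$ with $\Tr(\phi^{-1})\neq0$.
\end{lemma}

\begin{proof}
If $a=1$, take the trivial comodule with $\phi=\id$.

Conversely, let $(W,\phi)$ be such a comodule. Choose a basis of $W$ in which $\phi$ is diagonal, with entries $\phi_i$. Then \eqref{eq:stable} says that $\tau(w_{ij})=\phi_i\phi_j^{-1}w_{ij}$. Set
\[
y=\sum_i\phi_i^{-1}w_{ii}.
\]
We have $\varepsilon(y)=\Tr(\phi^{-1})\ne0$, and
\[
(\id\otimes\tau^{-1})\Delta(y)=\sum_{i,j}\phi_j^{-1}\,w_{ij}\otimes w_{ji}=\Delta^{\cop}(y).
\]
On the other hand, \eqref{eq:flip} says that $(\id\otimes\tau)\Delta(\Lambda)=\Delta^{\cop}(\Lambda)$. Multiplying these two equations and using \eqref{eq:product}, we obtain
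\[
\Delta^{\cop}(\Lambda y)=(\id\otimes S^2)\Delta(\Lambda y).
\]
Since $\Lambda y=\varepsilon(y)\Lambda$, the same equation holds with $\Lambda$ in place of $\Lambda y$. Comparing it with \eqref{eq:flip} gives
\[
\sum\Lambda_{(1)}\otimes S^2(\Lambda_{(2)})\,(a-1)=0.
\]
Choose $f\in H^*$ with $\sum f(\Lambda_{(1)})\Lambda_{(2)}=1$. Applying $f\otimes\id$ yields $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $(W,\phi)$ as in Proposition~\ref{prop:existence}. By Lemma~\ref{lem:reverse}, it suffices to show that $\Tr(\phi^{-1})\neq0$.

(a) This is clear if $\dim(W)=1$. If $\dim(W)=2$, then $\Tr(\phi^{-1})=\Tr(\phi)/\det(\phi)\ne0$.

(b) Set $\beta=\Br(\phi^{-1})\in\mathbb{Z}[\zeta_N]$. It is nonzero, being the complex conjugate of $\Br(\phi)$. Each of its Galois conjugates has absolute value at most $m$. So its norm from $\mathbb{Q}(\zeta_N)$ to $\mathbb{Q}$ is a nonzero integer of absolute value at most $m^{\varphi(N)}$. If $\Tr(\phi^{-1})=0$, then $\beta$ lies in the prime ideal $\mathfrak{p}\cap\mathbb{Z}[\zeta_N]$, whose norm is $p^r$. This gives $p^r\le m^{\varphi(N)}$, contrary to the assumption.
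\end{proof}

\section{Further consequences}\label{sec:examples}

\subsection{Traces of powers}

Theorem~\ref{thm:real} can be transported by the Galois group of $\mathbb{Q}(\zeta_N)$ and then reduced modulo $\mathfrak{p}$. This gives equations in $k$ beyond those obtained from sphericity by taking $p$-th powers.

\begin{corollary}
Let $H$ be a semisimple Hopf algebra.

{\rm (a)} $\Tr(Q^j)=\Tr(Q^{-j})$ for every pivot $Q$ and every integer $j$ prime to $N$.

{\rm (b)} $\Br(\tau)=\Br(S^2)$, and this number is totally positive.

{\rm (c)} If $a$ has odd prime order $\ell$ and $S^{2\ell}=\id$, then $a$ and $a^{-1}$ are conjugate by an invertible element of $H$.
\end{corollary}

\begin{proof}
(a) Apply the automorphism $\zeta_N\mapsto\zeta_N^j$ to the equation $\Br(Q)=\Br(Q^{-1})$, and reduce modulo $\mathfrak{p}$.

(b) Write $H=\bigoplus_V\End(V)$, where $V$ runs over the simple modules, and choose a pivot $Q_V$ on each $V$. On $\End(V)$, the maps $S^2$ and $\tau$ are $x\mapsto Q_VxQ_V^{-1}$ and $x\mapsto Q_VxQ_V$. Hence
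\[
\Br(S^2)=\sum_V|\Br(Q_V)|^2,\qquad \Br(\tau)=\sum_V\Br(Q_V)^2.
\]
These sums agree by Theorem~\ref{thm:real}. Each summand is totally non-negative, and the trivial module contributes $1$.

(c) The element $b=a^{(\ell+1)/2}$ satisfies $b^2=a$ and implements $S^{2\ell+2}=S^2$. So it acts as a pivot on every module $V$. Let $m_i$ be the multiplicity of its eigenvalue with lift $\zeta_\ell^i$, for $i\in\mathbb{Z}/\ell$. Theorem~\ref{thm:real} gives
\[
\sum_i(m_i-m_{-i})\,\zeta_\ell^i=0.
\]
Thus $m_i-m_{-i}$ does not depend on $i$, and it vanishes for $i=0$. Hence $b$ and $b^{-1}$ are similar on every simple module, and so are their squares. The assertion follows since $H$ is semisimple.
\end{proof}

\subsection{Twists of cosemisimple Hopf algebras}

In \cite[Section~3]{AEGN} it is proved that every Drinfeld twist of a cosemisimple unimodular Hopf algebra is cosemisimple, and it is expected there that unimodularity is not needed. Applying our results to the dual Hopf algebra, we obtain the following cases.

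\begin{corollary}
Let $A$ be a cosemisimple Hopf algebra with Jacobson radical $J$. Suppose that all simple $A$-modules have dimension at most two, or that $S^4$ induces the identity on $A/J$. Then $A$ is unimodular, and every Drinfeld twist of $A$ is cosemisimple.
\end{corollary}

\begin{proof}
The Hopf algebra $H=A^*$ is semisimple. Its simple comodules are the simple $A$-modules, and its coradical is $(A/J)^*$. Theorem~\ref{thm:small} (a) or Theorem~\ref{thm:coradical} (b) shows that $A$ is unimodular. The result of \cite{AEGN} quoted above then applies.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:existence} and Lemma~\ref{lem:reverse}, a counterexample to the weak form of Kaplansky's conjecture in odd characteristic has a simple stable comodule $(W,\phi)$ with
\[
\Tr(\phi)\ne0\qquad\text{and}\qquad\Tr(\phi^{-1})=0.
\]
Equivalently, $\Br(\phi)$ is a unit at $\mathfrak{p}$ but not at the complex conjugate of $\mathfrak{p}$. Linear algebra alone does not exclude this from dimension three on. For $p=5$, the diagonal matrix with entries $1,1,2$ has trace $4$, while its inverse has trace $0$. We do not know whether such a pair can arise from a semisimple Hopf algebra.
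\end{remark}

\end{document}
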